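\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Expect}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\zero}{\boldsymbol{0}}
\newcommand{\pne}{\mathsf{PNE}}
\newcommand{\win}{\mathsf{win}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title[The convergence time of Best Response Dynamics]{The convergence time of Best Response Dynamics in large random games}
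\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a game with $N\ge3$ players, $k\ge2$ actions per player and i.i.d.\ payoffs. Best Response Dynamics (BRD) is known to reach a Pure Nash Equilibrium (PNE) in most large games that have one. We determine how long this takes and which equilibrium is reached. For atomless payoffs we cover every regime in which $k^N\to\infty$. For payoffs with ties we cover every fixed $k$. Given the game, the number of moves is asymptotically exponential with an explicit rate, and is independent of the equilibrium reached. Its order is $p^{-(N-1)}$, where $p$ is the probability that an action is a best response, and no search procedure improves on this order. With many players the selected equilibrium is uniform. With a fixed number of players, equilibria are selected according to random weights given by Galton--Watson martingale limits. The main step is to show that this non-reversible walk in a random medium, unless it is absorbed at the outset, forgets its starting profile in a time polynomial in $N$ and $\log k$, for all starting profiles simultaneously.
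\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
A common argument for Nash equilibrium as a prediction is that myopic players will find it on their own. Random games test this argument on typical instances. Two questions arise.

$\bullet$ \textit{Does BRD reach a PNE?} For i.i.d.\ payoffs this is now well understood.
\begin{enumerate}
\item For $N$ players with two actions, let $\alpha$ be the probability of a tie. Amiet, Collevecchio, Scarsini and Zhong \cite{ACSZ} proved convergence when $\alpha=0$ and a PNE exists, and when $0<\alpha<2^{3/4}-1$. Collevecchio, Nguyen and Zhong \cite{CNZ} proved it for all $\alpha\in(0,1)$.
\item For atomless payoffs and $k$ actions, Johnston, Savery, Scott and Tarbush \cite{JSST1,JSST2} showed that, as $N\to\infty$, every PNE is accessible from every non-equilibrium profile. For fixed $N\ge3$ and $k\to\infty$, they showed that the number of PNEs with this property is asymptotically Poisson, with an explicit mean smaller than one.
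\end{enumerate}

$\bullet$ \textit{How long does it take, and which PNE is selected?} The results above do not answer this. The convergence time is named in \cite{CNZ} as the subject of ongoing work, and in \cite{JSST1} as something that a connectivity analysis does not address. Connectivity alone is compatible with a time that is exponential in the number of profiles. Moreover, without ties there are only $O(1)$ equilibria. The walk must then examine a positive fraction of the game before it finds one, so it cannot be treated as if it always met new payoffs.

This paper answers the second question. BRD reaches a statistical steady state in polynomial time, and then leaks into the PNEs at an exponentially small rate, which we compute. For example, in the model of \cite{CNZ},
\[
\Big(\frac{1+\alpha}{2}\Big)^{N-1}\tau\ \Longrightarrow\ \mathrm{Exp}(1),
\]
where $\tau$ is the number of moves. For $N=15$ and $\alpha=0.5,\,0.6,\,0.7$ this suggests medians $38.9,\,15.8,\,6.7$. The simulations in \cite[Figure 1]{CNZ} report $39,\,15,\,6$.

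\subsection{Further background}
The number of PNEs is asymptotically Poisson$(1)$ for atomless payoffs \cite{RS}, and grows exponentially in the presence of ties \cite{ACSZ}. The restriction $N\ge3$ is necessary. With two players and many actions, BRD typically ends in a cycle \cite{ACH,H+}; its duration is computed in \cite{H+}, and the cycles are studied in \cite{KLZ}. A fixed cyclic order of play also typically leads to a cycle \cite{H+}. Running times in random potential games, where the dynamics is monotone, were obtained in \cite{DG}.

Several ideas below come from the study of random walks. That rapid mixing leads to exponential hitting times goes back to Aldous \cite{Al}; see also the first visit time lemma of Cooper and Frieze \cite{CF}. Computing a second moment with two walks in one medium is classical \cite{BS}. Bordenave, Caputo and Salez \cite{BCS} described the stationary law of a sparse random digraph by a branching martingale, and controlled all starting points by running many walks in the same medium; see also \cite{ABP}. These results do not apply here, since best responses are confined to the edges of a Hamming graph, whose geometry the walk must overcome. The backward branching process at a PNE appears in \cite{JSST2}, where its survival decides accessibility. The fact that atypical vertices of a hypercube cannot accumulate in a ball is used in \cite{MSW} and \cite{CNZ}.

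\subsection{Basic concepts from Game Theory}
The set of profiles is $\V=\{0,\dots,k-1\}^N$, with Hamming distance $\dist$, and player $i\in[N]$ has payoff $g_i\colon\V\to\mathbb R$. A \emph{line} in direction $i$ is a set of $k$ profiles that agree outside coordinate $i$. We write $\ell_i(x)$ for the one through $x$. There are $L=Nk^{N-1}$ lines. For a line $\ell$ in direction $i$, let $B(\ell)$ be the set of maximisers of $g_i$ on $\ell$. Player $i$ is \emph{satisfied} at $x$ if $x\in B(\ell_i(x))$, and $\deg(x)$ is the number of unsatisfied players. The set of equilibria is $\pne=\{x:\deg(x)=0\}$.

BRD is the following Markov chain $(X_u)_{u\ge0}$. At $x\notin\pne$, a uniformly chosen unsatisfied player $i$ moves to a uniform element of $B(\ell_i(x))$. At a PNE the chain stays put. Let $\tau$ be the hitting time of $\pne$. As in \cite{CNZ}, time counts moves. A profile is \emph{accessible} from $x$ if BRD can reach it from $x$ in zero or more moves. A set is \emph{closed} if BRD cannot leave it, and a \emph{trap} is a minimal closed set with more than one element.

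\subsection{Random games}
The payoffs $g_i(x)$ are i.i.d.\ copies of a non-constant random variable $Z$. The sets $B(\ell)$ are then independent, with a common law that is invariant under permutations of $\ell$. Put
\[
p=\Prob\big(x\in B(\ell_i(x))\big)<1 .
\]
Thus $p=1/k$ if $Z$ is atomless, and $p=(1+\alpha)/2$ if $k=2$. We write $P_x,E_x$ for the quenched law of BRD started at $x$, that is, its law given the game. The annealed law is denoted by $\Prob,\Expect$.

\begin{assumption}\label{as}
We consider a sequence of games with $N\ge3$, $k\ge2$ and $k^N\to\infty$, in which $N$ is fixed or tends to infinity. Either $Z$ is atomless, or $k$ and the law of $Z$ are fixed.
\end{assumption}

In this paper \emph{w.h.p.}\ means with probability tending to one. Logarithms are natural, and $\|\cdot\|$ is the $\ell^1$ norm.

For atomless $Z$, the set $B(\ell)$ consists of one profile, the \emph{winner} $\win(\ell)$. Write $\ell\to\ell'$ if $\win(\ell)\in\ell'$ and $\ell'\ne\ell$. Every line has $N-1$ successors. A \emph{route} of length $d$ is a path $\ell_0\to\dots\to\ell_d$ of distinct lines.

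\begin{definition}\label{def:w}
If $N\to\infty$, every $v\in\pne$ has \emph{weight} $w(v)=1$. If $N$ is fixed, let $d=d(k)$ tend to infinity sufficiently slowly, and for $v\in\pne$ set
\[
w(v)=\frac{\#\{\text{routes of length $d$ whose last line, and no other, contains $v$}\}}{N(N-1)^d}.
\]
Set $w=0$ outside $\pne$, $w(S)=\sum_{v\in S}w(v)$ and $\Lambda=w(\pne)$.
\end{definition}

\subsection{Main results}

\begin{theorem}\label{th:main}
Under Assumption~\ref{as}, for every $\eps>0$ the following holds w.h.p. If $\Lambda=0$, no PNE is accessible from $\zero$. If $\Lambda>0$, then for all $z\ge0$ and $S\subseteq\pne$,
\[
\bigg|P_{\zero}\Big(z<\frac{\Lambda\,\tau}{p\,k^N}<\infty,\ X_\tau\in S\Big)-e^{-z}\,\frac{w(S)}{\Lambda}\bigg|\le\eps .
\]
\end{theorem}

For fixed $N$, let $Z_j$ be the generation sizes of a Galton--Watson process with Poisson$(N-1)$ offspring. Let $W=\lim_j Z_j/(N-1)^j$ and $\varphi(z)=\Expect e^{-zW}$.

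\begin{corollary}\label{cor}
For BRD started at $\zero$ and every $z>0$:
\begin{enumerate}[label=(\alph*)]
\item if $k$ is fixed, $Z$ has an atom and $N\to\infty$, then $\Prob(\tau>z\,p^{-(N-1)})\to e^{-z}$;
\item if $Z$ is atomless and $N\to\infty$, with $k$ arbitrary, then $\Prob(\tau>z\,k^{N-1})\to\exp(e^{-z}-1)$;
\item if $Z$ is atomless, $N$ is fixed and $k\to\infty$, then $\Prob(\tau>z\,k^{N-1})\to\exp\big(\varphi(z/N)^N-1\big)$.
\end{enumerate}
\end{corollary}

As $z\to\infty$, the limit in (c) tends to $\exp(\Prob(W=0)^N-1)$, in agreement with the accessibility result of \cite{JSST2}. The next theorem covers all starting profiles at once, and describes play before absorption. Put
\[
n=N+\lceil\log k\rceil,
\]
and let $\xi$ be an independent fair bit. Its role is to remove the periodicity of the case $k=2$.

\begin{theorem}\label{th:all}
Under Assumption~\ref{as}, there are a constant $C$ and deterministic integers $b\le n^C$ such that, for every $\eps>0$, w.h.p.\ there are a closed set $D\supseteq\pne$ and a probability measure $\mu$ with the following properties. Write $a(x)=P_x(X_{b+\xi}\notin D)$.
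\begin{enumerate}[label=(\roman*)]
\item At most $C$ profiles are accessible from any profile in $D$, and $a(\zero)\ge1-\eps$. If $Z$ is atomless, then $D=\pne$.
\item For every $x$, we have $\sum_{y\notin D}|P_x(X_{b+\xi}=y)-a(x)\mu(y)|\le\eps$.
\item If $\Lambda>0$, then for all $x\in\V$, $z\ge0$ and $S\subseteq\pne$,
\[
\bigg|P_x\Big(X_{b+\xi}\notin D,\ z<\frac{\Lambda\,\tau}{p\,k^N}<\infty,\ X_\tau\in S\Big)-a(x)\,e^{-z}\,\frac{w(S)}{\Lambda}\bigg|\le\eps .
\]
\item Let $Z$ be atomless. If $\Lambda>0$, then $|\Lambda k^{1-N}E_x\tau-a(x)|\le\eps$ for every $x$. If there is no PNE, then there is exactly one trap, and its stationary law is within $\eps$ of $\mu$.
\end{enumerate}
\end{theorem}

The time scale cannot be improved by a better search.

\begin{proposition}\label{pr:lower}
A possibly adaptive and randomised procedure that inspects the payoffs on at most $q$ lines, and then names a profile, names a PNE with probability at most $(qk+1)p^N$.
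\end{proposition}

\begin{proof}
The event that the procedure inspects a line through $v$ or names $v$ is determined by its own randomness and by the lines that avoid $v$. It is therefore independent of $\{v\in\pne\}$. It occurs for at most $qk+1$ profiles $v$. Sum over $v$.
\end{proof}

Under Assumption~\ref{as}, $kp$ is bounded. Hence the number of moves of BRD has the same order as the number of lines that any procedure must inspect.

\begin{remark}
Our statements hold with probability tending to one, whereas the failure probabilities in \cite{CNZ} are summable and cover a wider class of walks. We do not treat ties with growing $k$ or unequal numbers of actions, and we make no attempt to optimise $C$.
\end{remark}

\subsection{Strategy of the proof}
In Section~\ref{se:local} we show that from every profile the walk soon either enters a small closed set or reaches a \emph{good} profile, from which it spreads out. In Section~\ref{se:mix} a second moment computation with a sharp constant shows that the walk mixes from a typical start. We then use Talagrand's convex distance inequality, with the occupation measure of the walk as the weight vector, to extend this to all good starts. In Section~\ref{se:proof} we compute the rate of absorption. The point there is that the way in which the walk first meets a line through $v$ is independent of whether $v$ is a PNE. This turns an estimate in total variation into a sharp estimate for an exponentially rare event.

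\section{The local geometry of best responses}\label{se:local}

By passing to subsequences, we may assume that we are in one of three cases:
\begin{enumerate}[label=(\Alph*)]
\item $k$ and the law of $Z$ are fixed, and $N\to\infty$;
\item $Z$ is atomless, $k\to\infty$ and $\log k\le N$;
\item $Z$ is atomless, $k\to\infty$ and $\log k>N$.
\end{enumerate}
Always $n\to\infty$ and $k^N\le e^{n^2}$. In (A) and (B) we have $n\le3N$ eventually. In (C) we have $n\le2\log k+1$, so that $\exp(O(\log^2n))=k^{o(1)}$.

Let $I_u$ be the last player to have moved by time $u$, with $I_0=0$. The \emph{state} at time $u$ is $(X_u,I_u)$. We say that a state $(x,i)$ \emph{reads} the lines $\ell_j(x)$ with $j\ne i$. The last mover is satisfied, so the next move depends only on the lines being read.

In (A) and (B), call $x$ \emph{regular} if $\deg(x)\ge(1-p)N/2$, and \emph{irregular} otherwise. We shall repeatedly use the following observation. Let $S$ be a profile or a line, and consider a walk in which each move has any given direction with conditional probability $O(1/N)$. While $\dist(X_u,S)$ is bounded, only boundedly many directions can fail to increase it, and each move decreases it by at most one. To be within distance $\rho$ of $S$ at time $j$, at least $(j+\dist(X_0,S)-\rho)/2$ moves must fail to increase it. Hence, for fixed $j$ and $\rho$,
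\begin{equation}\label{eq:escape}
P\big(\dist(X_j,S)\le\rho\big)=
\begin{cases}O(N^{-(j-\rho)/2})&\text{always},\\ O(N^{-j/2})&\text{if }\dist(X_0,S)>\rho .\end{cases}
\end{equation}

\begin{proposition}\label{pr:local}
There are a constant integer $c_1\ge4$ and integers $2\le h=O(\log n)$ such that the following holds w.h.p., where
\[
T=n^{c_1+11},\qquad \eta=T^{-10}.
\]
There are disjoint sets $G,D\subseteq\V$, with $D$ closed and $D\supseteq\pne$, such that:
\begin{enumerate}[label=(\roman*)]
\item From every $x\notin D$, BRD visits $G$ within $n$ moves with probability at least $n^{-c_1}$.
\item For $x\in G$, $h\le j\le2h$ and every line $\ell$, we have $P_x(X_j\notin G)\le\eta$ and $P_x(X_j\in\ell)\le\eta$. In (A) and (B), also $P_x(\dist(X_j,\ell)\le1)\le\eta$.
\item Uniformly in $x\in G$, with probability $1-o(1)$ no line is read twice during the time interval $[0,2h]$. In (A) and (B), with probability $1-o(1)$ the first $2h$ moves also have distinct directions.
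\item In (A) and (B), uniformly over regular starting profiles, with probability $1-o(1)$ BRD reaches $G$ in $2h+1$ moves and visits only regular profiles on the way.
\item In (C), $D=\pne$. In (A) and (B), there is a constant $m_0$ such that at most $m_0$ profiles, all irregular, are accessible from any $x\in D$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof in cases (A) and (B)]
There is a constant $c>0$ such that, for fixed $m$ and large $N$, a profile is irregular with probability at most $k^{-cN}$, even after conditioning on $m$ of its lines. This follows from Chernoff's bound for bounded $k$, and from the bound $2^Nk^{-(N/2-m)}$ for large $k$. Two profiles share at most one line, so $m$ given profiles are all irregular with probability at most $k^{-cNm}$. Put $m_0=\lceil2/c\rceil$. A ball of fixed radius has $k^{o(N)}$ elements. By a union bound, for each fixed $\rho$, w.h.p.
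\begin{equation}\label{eq:sparse}
\text{every ball of radius $\rho$ contains at most $m_0$ irregular profiles.}
\end{equation}
Put $c_1=m_0+4$, and let $h$ be a constant so large that $N^{-(h-1)/2}=o(\eta)$. Let $D$ be the set of profiles from which no regular profile is accessible. Let $G$ be the set of profiles at distance more than $2h$ from every irregular profile. Item (v) follows from \eqref{eq:sparse}.

From $x\in G$ the walk is at regular profiles up to time $2h$, so \eqref{eq:escape} applies. This gives the bounds on lines in (ii). It also gives the bound on $P_x(X_j\notin G)$, because only the at most $m_0$ irregular profiles within distance $4h$ of $x$ matter. The first $2h$ directions are distinct with probability $1-O(1/N)$. In that case $\dist(X_u,X_{u'})=|u-u'|$. A line containing two of these profiles is then the line just traversed, which is not read on arrival. This proves (iii).

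Let $y$ be regular. With probability $1-O(1/N)$, each of the next $2h+1$ moves increases the distance to each of the at most $m_0$ irregular profiles within distance $4h+1$ of $y$. The walk then stays on regular profiles and ends in $G$. This proves (iv). Finally, by \eqref{eq:sparse}, from $x\notin D$ a regular profile is accessible in at most $m_0$ moves. Each of them has probability at least $1/(Nk)$ in (A), and at least $1/N$ in (B). This proves (i).
\end{proof}

\begin{proof}[Proof in case (C)]
Take $c_1=4$ and $h=\lceil\log_2(4/\eta)\rceil$. Call $\ell$ \emph{free} if the directed paths of length at most $2h+1$ from $\ell$ all end at distinct lines. Put $G=\{\win(\ell):\ell\text{ free}\}$ and $D=\pne$.

Explore breadth first from a profile $x$, up to depth $5h$. The lines through $x$ are discovered at depth $0$. Processing a discovered line $\ell$ reveals its winner, and discovers all undiscovered lines through the winner. We say that $\ell$ is a \emph{collision} if its winner lies on another line that is already discovered. Otherwise $\ell$ discovers $N-1$ new lines. At most $U=N^{5h+3}=k^{o(1)}$ lines are discovered, and each is a collision with conditional probability at most $U/k$. Since $N\ge3$,
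\[
k^N\,(U^2/k)^{2N-2}\to0 .
\]
So w.h.p.\ each of these explorations has at most $2N-3$ collisions. A discovered line of depth at most $2h$ is free if there is no collision in its subtree of the exploration. Hence, at each depth up to $2h$, at most $2N-3$ lines are not free.

Let $x\notin\pne$, and let $U_j$ be the number of lines of depth at most $j$. Some line through $x$ has a winner other than $x$, so $U_1\ge2N-1$. Also $U_{j+1}\ge N+(N-1)(U_j-2N+3)$. It follows that $U_2\ge3N-2$ and that
\[
U_3-U_2\ge N+(N-2)(3N-2)-(N-1)(2N-3)=(N-1)^2>2N-3 .
\]
So there is a free line at depth $3$. Its winner is reached within four moves with probability at least $N^{-4}$. This proves (i).

Let $x=\win(\ell_0)$ with $\ell_0$ free. For $j\le2h$ we have $X_j=\win(\ell_j)$, where $\ell_0\to\ell_1\to\cdots$ is a uniformly random path. At time $j\ge1$ the walk reads the successors of $\ell_j$. Freeness gives (iii). It also shows that $X_j\in\ell$ for at most one value of $\ell_j$, so that $P_x(X_j\in\ell)\le(N-1)^{-j}\le\eta$. The $(N-1)^j$ values of $\ell_j$ all have depth $j-1$ in the exploration from $x$. Therefore $P_x(X_j\notin G)\le(2N-3)(N-1)^{-j}\le\eta$.
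\end{proof}

From now on, quenched statements are made on the event of Proposition~\ref{pr:local}. Let $\zeta$ be the hitting time of $D$, and put $r=2n^{c_1+2}$. Applying (ii) at multiples of $h$ gives
\begin{equation}\label{eq:trans}
P_x(X_j\notin G)\le j\eta,\qquad P_x(X_j\in\ell)\le j\eta\qquad(x\in G,\ j\ge h).
\end{equation}
In particular $P_x(\zeta\le T)=o(1)$ on $G$, since $D$ is closed. By (i), the walk avoids $G\cup D$ for $n^{c_1+2}$ moves with probability at most $e^{-n}$. Hence
\begin{equation}\label{eq:GD}
P_x(X_j\notin G\cup D)\le2j\eta\qquad(x\in\V,\ j\ge r).
\end{equation}

In (A) and (B), call $v$ \emph{exceptional} if $\deg(v)\le m_0$ and there is another irregular profile within distance $2$ of $v$. By (v), every profile of $D\setminus\pne$ is exceptional.

\begin{lemma}\label{le:exc}
In (A), the annealed probability that BRD from $\zero$ comes within distance $3$ of an exceptional profile by time $T$ is $o(p^N)$. If $Z$ is atomless, then $D=\pne$ w.h.p. In all cases, $P_{\zero}(\zeta\le T)\to0$ in probability.
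\end{lemma}

\begin{proof}
In (A) and (B), a given $v$ is exceptional with probability at most $(Nk)^{O(1)}p^Nk^{-cN}$. If $p=1/k$, a union bound shows that w.h.p.\ no profile is exceptional. Whether $v$ is exceptional depends only on lines contained in the ball of radius $3$ around $v$. It is therefore independent of whether the walk visits this ball by time $T$. The walk visits at most $(T+1)(Nk)^3$ such balls, and the first claim follows. Finally, Proposition~\ref{pr:lower} gives $\Prob(\tau\le T)\le((T+1)Nk+1)p^N\to0$.
\end{proof}

\section{Mixing}\label{se:mix}

\subsection{Sequential construction of the walk}
We realise a step from the state $(x,i)$ as follows. The players $j\ne i$ are \emph{consulted} in uniformly random order, and consulting $j$ reveals $B(\ell_j(x))$; we also say that this line is consulted. The first unsatisfied player $j$ moves to a uniform $y\in B(\ell_j(x))$, and the new state is $(y,j)$. If no such player is found, the state does not change. This defines $P_a$ for every state $a=(x,i)$. It is BRD whenever $i=0$ or player $i$ is satisfied at $x$. For the rest of this subsection and the next, states have $i\in[N]$.

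The \emph{record} of a walk lists its consultations, their outcomes and its moves. In the \emph{fresh} process, each consultation uses a new independent copy of $B(\ell)$, and the process is killed if no mover is found. A record in which no line is consulted twice and every step is a move has the same probability under the annealed and fresh laws. The fresh process has kernel $(1-p^{N-1})Q$, where $Q$ chooses a uniform direction $j\ne i$ and then a uniform new value of coordinate $j$.

Let $C_0$ be a large constant, and put
\[
t_0=\lceil C_0N\log(Nk)\rceil,\qquad t=t_0\lceil10N\log k\rceil .
\]
Then $t=O(n^4)$. In (A) and (B) we have $t=o(N^3k)$, and in (C) we have $t=k^{o(1)}$. By Lemma~\ref{le:Q} in the Appendix, at every state,
\begin{equation}\label{eq:Qmix}
\sigma Q^{t_0}\le\frac{1+o(1)}{Nk^N}
\end{equation}
for every sub-probability $\sigma$, provided that for $k=2$ it gives mass at most $1/2$ to each parity class of $\V$. In (A) and (B), by \eqref{eq:escape} applied to the last $22$ moves,
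\begin{equation}\label{eq:22}
Q^j(a,\{(y,i):y\in\ell\})=O(N^{-11})\qquad\text{uniformly in }j\ge22,\ a\text{ and }\ell .
\end{equation}

A record of $t+2$ steps is \emph{simple} if every step is a move, no line is consulted twice, and:
\begin{itemize}
\item in (A) and (B), each step has at most $\log^2N$ consultations, and $\dist(X_u,X_{u'})>50$ whenever $|u-u'|\ge72$;
\item in (C), each step has one consultation, and $\dist(X_u,X_{u'})\ge2$ whenever $|u-u'|\ge2$.
\end{itemize}

\begin{lemma}\label{le:simple}
The record is simple with annealed probability $1-o(1)$.
\end{lemma}

\begin{proof}
It suffices to consider the fresh process. It is killed with probability at most $(t+2)p^{N-1}=o(1)$.

In (C), a step has a second consultation with probability $1/k$. For $u'\ge u+2$, the last two moves before time $u'$ set two different coordinates to random values. So $\dist(X_u,X_{u'})\le1$ has probability at most $2/(k-1)$. A union bound gives both conditions, and they imply that no line is repeated.

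In (A) and (B), the two additional conditions fail with probability $O(tp^{\log^2N-1}+t^2N^{-11})=o(1)$, by \eqref{eq:escape}. It remains to exclude repeated lines. Let $q_j$ be the maximum over $a$ and $\ell$ of the $Q^j(a,\cdot)$-probability of reading $\ell$. It is non-increasing in $j$. To read $\ell$ after two moves, both directions must lie in a given set of size at most three, and the second move must select one given value. So $q_2=O(N^{-2}k^{-1})$. With \eqref{eq:22}, this gives $\sum_{j=2}^{t+2}q_j=O(N^{-2}k^{-1}+N^{-6})$.

A line consulted in the step from $X_{u-1}$ to $X_u$ is not read at time $u$. Nor is it read at time $u+1$, because $\dist(X_{u-1},X_{u+1})=2$. A step has at most $1/(1-p)$ consultations on average. By symmetry, a given line that is being read is consulted with probability at most
\begin{equation}\label{eq:theta}
\theta=\frac1{(N-1)(1-p)} .
\end{equation}
The probability of a repetition is therefore $O\big(t\theta(N^{-2}k^{-1}+N^{-6})\big)=o(1)$.
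\end{proof}

\subsection{A typical starting state}
Define the \emph{observable} $O_u$ to be $X_u$ in (A). In (B) and (C), let it be the first line consulted in the step that starts at time $u$. Let $\mathcal O$ be the set of its possible values, so that $|\mathcal O|$ is $k^N$ or $L$. If $N\to\infty$, let $\lambda_*$ be uniform on $\mathcal O$. If $N$ is fixed, let
\[
\lambda_*(\ell)=\frac{W_d(\ell)}{L},\qquad W_d(\ell)=\frac{\#\{\text{routes of length $d$ ending at $\ell$}\}}{(N-1)^d}.
\]
Here $\|\lambda_*\|\le1$. A random path of length $d$ repeats a line with annealed probability at most $(d+1)^2/k$, so $\Expect\|\lambda_*\|\to1$. Put $Y=(O_{t+\xi},X_{t+\xi+1})$.

\begin{proposition}\label{pr:typ}
There is a measure $\Theta$, depending only on the game and with first marginal $\lambda_*$, such that $\max_a\Expect\|P_a(Y\in\cdot)-\Theta\|\to0$.
\end{proposition}

\begin{proof}
In (A), the second coordinate of $Y$ is obtained from the first by one step of BRD, provided the walk has moved at least once. In (B) and (C), it is the winner of the first coordinate, except with annealed probability $o(1)$. So it suffices to treat the first coordinate. Let
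\[
\lambda(o)=P_a(O_{t+\xi}=o,\ \text{the record is simple}).
\]
By Lemma~\ref{le:simple}, $\Expect\|\lambda\|\to1$, and we must show that $\Expect\|\lambda-\lambda_*\|\to0$. The main estimate is
\begin{equation}\label{eq:second}
|\mathcal O|\,\Expect\|\lambda\|_2^2\le\frac{N-1}{N-2}+o(1).
\end{equation}

\textit{Step 1: the second walk.} The quantity $\Expect\|\lambda\|_2^2$ is the probability that two conditionally independent walks from $a$, with independent bits $\xi$, are both simple and have the same observable. Condition on a simple record of the first walk, and let $R$ be the set of lines it consults. Let $M$ be the kernel of the process that uses the known outcomes on $R$ and fresh copies elsewhere. In (C), kill this process at any step that needs a second consultation. A simple record of the second walk has the same conditional probability as in this process.

Splitting according to the first line of $R$ consulted during a step, we obtain
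\[
M\le Q+F,\qquad F=\sum_{\ell\in R}F_\ell .
\]
Here $F_\ell(a',\cdot)$ vanishes unless $a'$ reads $\ell$. It has mass at most $\theta$, by \eqref{eq:theta}, and is supported within distance $1$ of $\ell$. In (C), it is at most $1/(N-1)$ times the point mass at the state that results from moving to $\win(\ell)$ along $\ell$.

Let $\sigma_u=\frac12(\delta_a+\delta_aM)M^u$. Expanding the last $t_0$ factors and using \eqref{eq:Qmix}, we get, for $u\ge t_0$,
\begin{equation}\label{eq:duh}
\sigma_u\le\sigma_{u-t_0}Q^{t_0}+\sum_{j<t_0}\sigma_{u-1-j}FQ^j\le\frac{1+o(1)}{Nk^N}+\sum_{j<t_0}\sigma_{u-1-j}FQ^j .
\end{equation}

\textit{Step 2: a contraction.} Let $\mathcal S(\ell')$ be the set of states that read $\ell'$ in (C), and the set of all states whose profile lies on $\ell'$ in (A) and (B). Put
\[
\kappa=\max_{\ell'}\sum_{\ell\in R}\sum_{j<t_0}\max_{a'}\,(F_\ell Q^j)(a',\mathcal S(\ell')).
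\]
In (A) and (B), only lines $\ell$ within distance $22$ of $\ell'$ contribute to the terms with $j<22$. The profiles at which they were consulted are pairwise within distance $47$. By simplicity there are at most $72\log^2N$ such lines. For $j\ge22$ we use \eqref{eq:22}. Thus
\[
\kappa\le\theta\cdot O\big(\log^2N+|R|t_0N^{-11}\big)=o(1).
\]
In (C), the term $j=0$ counts the lines $\ell\in R$ with $\ell\to\ell'$, and by simplicity there is at most one. For $j\ge1$, we have $Q^j(\cdot,\mathcal S(\ell'))\le1/(k-1)$, because the last move must select one given value. Thus
\[
\kappa\le\frac1{N-1}\Big(1+\frac{|R|t_0}{k-1}\Big)=\frac{1+o(1)}{N-1}.
\]
In all cases $\kappa\le2/3$ eventually.

Let $\beta_u$ be the maximum over $\ell$ of the $\sigma_u$-mass of the states that read $\ell$. There are $k(N-1)$ such states, so \eqref{eq:duh} gives
\[
\beta_u\le(1+o(1))\frac{N-1}{L}+\kappa\max_{1\le j\le t_0}\beta_{u-j}.
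\]
By induction,
\[
\beta_u\le\frac{(1+o(1))(N-1)}{(1-\kappa)L}+\kappa^{\lfloor u/t_0\rfloor}.
\]
For $u\ge t-t_0$, the last term is $O(k^{-4N})$. In (B) and (C), the second walk has a given observable with probability at most $\beta_t/(N-1)$, and \eqref{eq:second} follows. In (A), we have $\beta_u=O(k^{-N})$ for $u\ge t-t_0$. One more application of \eqref{eq:duh} shows that $\sigma_t$ gives each profile mass at most $(1+o(1)+O(\kappa))k^{-N}$. This again gives \eqref{eq:second}.

\textit{Step 3: conclusion.} If $N\to\infty$, then \eqref{eq:second} and $\Expect\|\lambda\|\to1$ give $|\mathcal O|\,\Expect\|\lambda-\lambda_*\|_2^2\to0$. The claim follows from the Cauchy--Schwarz inequality.

Let $N$ be fixed, and keep $d$ fixed for the moment. Write $\overline W_j=Z_j/(N-1)^j$. Then
\[
\Expect\overline W_j=1,\qquad \Expect\overline W_d^{\,2}=\Sigma_d:=\sum_{j=0}^d(N-1)^{-j},\qquad \Sigma_\infty=\frac{N-1}{N-2}.
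\]
By Lemma~\ref{le:GW} with $R=\{\ell\}$, we have $W_d(\ell)\Rightarrow\overline W_d$. So, for a constant $A$,
\begin{equation}\label{eq:WW}
\limsup\Expect(W_d(\ell)\wedge A)^2\le\Sigma_d .
\end{equation}
Now condition on a simple record, and let $\ell_d\to\dots\to\ell_0=O_{t+\xi}$ be its last $d+1$ lines up to the observable. A route of length $d-j$ that ends at $\ell_j$, and otherwise avoids $R$, extends to a route of length $d$ that ends at $\ell_0$. All these extensions are distinct. By Lemma~\ref{le:GW},
\begin{equation}\label{eq:cross}
\liminf\Expect\sum_\ell\lambda(\ell)\,(W_d(\ell)\wedge A)\ge\Expect\Big[A\wedge\sum_{j=0}^d(N-1)^{-j}\,\overline W^{(j)}_{d-j}\Big],
\end{equation}
where the superscripts denote independent copies. The right-hand side tends to $\Sigma_d$ as $A\to\infty$. Expanding the square and using \eqref{eq:second}, \eqref{eq:WW} and \eqref{eq:cross},
\[
\limsup_{A\to\infty}\ \limsup_{k\to\infty}\ \frac1L\sum_\ell\Expect\big(L\lambda(\ell)-W_d(\ell)\wedge A\big)^2\le\Sigma_\infty-\Sigma_d\le2^{-d}.
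\]
Since $\Expect W_d(\ell)\le1=\Expect\overline W_d$, the truncation has a vanishing effect in $L^1$ as $A\to\infty$. Hence $\limsup\Expect\|\lambda-\lambda_*\|\le2^{-d/2}$ for each fixed $d$. The claim follows when $d\to\infty$ slowly enough.
\end{proof}

\subsection{Every good starting profile}
We use Talagrand's inequality \cite[Section 4.1]{Ta} in the following form. Let $\mathcal A$ be an event in a finite product probability space, and let $u>0$. With probability at least $1-e^{-u^2/4}/\Prob(\mathcal A)$, a random point $\omega$ has this property: for every vector $c\ge0$, there is $\omega'\in\mathcal A$ with
\[
\sum_{\ell:\ \omega_\ell\ne\omega'_\ell}c_\ell\le u\|c\|_2 .
\]
We take $\omega=(B(\ell))_\ell$.

\begin{proposition}\label{pr:good}
In probability,
\[
\max_{x\in G}\big\|P_x\big((O_{h+t+\xi},X_{h+t+\xi+1})\in\cdot\big)-\Theta\big\|\to0 .
\]
\end{proposition}

\begin{proof}
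For a law $f$ on states, let $c_f(\ell)$ be the quenched probability that the walk started from $f$ reads $\ell$ by time $t+1$. The variable $Y$ depends on the game only through the lines read by that time.

Let $\nu$ be the uniform law on the states with $i\in[N]$. Then $\|c_\nu\|_2^2$ is the expected number of lines read by both of two walks started from $\nu$. Until it reads a line read by the first, the second walk can be run in an independent game. There, by symmetry, it reads a given line with probability at most $N(t+2)/L$. So $\Expect\|c_\nu\|_2^2\le(N(t+2))^3/L$, and w.h.p.\ $\|c_\nu\|_2\le\eta$.

By Proposition~\ref{pr:typ}, there is $\eps_n\to0$ such that, for every deterministic $f$ on these states, the event
\[
\mathcal A_f=\big\{\|P_f(Y\in\cdot)-P_\nu(Y\in\cdot)\|\le\eps_n\big\}
\]
has probability at least $1/2$.

Fix $x$, and run $m=n^{10}$ independent walks from $x$ for $h$ steps. Let $R$ be the set of lines they read before time $h$, so that $|R|\le mhN$. Let $f$ be the empirical law of their final states. Given these walks and the outcomes on $R$, the lines outside $R$ remain independent with their original law. Suppose that $x\notin\pne$. The projection of $\mathcal A_f$ to the coordinates outside $R$ has probability at least $1/2$. Apply Talagrand's inequality to this projection with $u=4n$, and say that the experiment \emph{fails} if its conclusion does not hold. The annealed probability of failure is at most $2e^{-4n^2}$. By Markov's inequality and a union bound, w.h.p.\ the quenched probability of failure is at most $e^{-n^2}$ for all $x$ simultaneously.

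Now fix a game $\omega$ with all the above properties, and let $x\in G$. If the experiment does not fail, take $c=c_f+c_\nu$, computed in $\omega$. We obtain a game $\omega'\in\mathcal A_f$ that agrees with $\omega$ outside $R\cup S$, where $\sum_{\ell\in S}c(\ell)\le4n\|c\|_2$. Walks in the two games can be coupled until they read a line of $R\cup S$. Hence, in $\omega$,
\begin{equation}\label{eq:tal}
\|P_f(Y\in\cdot)-P_\nu(Y\in\cdot)\|\le\eps_n+2\big(\delta_f+\sqrt{|R|}\,\eta+4n\|c_f\|_2+4n\eta\big),
\end{equation}
where $\delta_f$ is the probability that the walk from $f$ reads a line of $R$ by time $t+1$.

We average \eqref{eq:tal} over the $m$ walks. The mean of $\delta_f$ is the probability that the first walk, continued up to time $h+t+1$, reads a line of $R$ at some time $\ge h$. For the lines of the other walks, this probability is at most $T^4\eta$, by independence and \eqref{eq:trans}. For its own lines, we use Proposition~\ref{pr:local}(iii) up to time $2h$. For later times we condition at time $h$, when the walk is in $G$ with probability at least $1-\eta$, and use \eqref{eq:trans} again. So the mean of $\delta_f$ is $o(1)$.

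The vector $c_f$ is an average of $m$ i.i.d.\ vectors with entries in $[0,1]$ and $\ell^1$ norm at most $N(t+2)$. By \eqref{eq:trans}, their mean has entries at most $T^2\eta$. Therefore the mean of $\|c_f\|_2^2$ is at most
\[
N(t+2)\big(m^{-1}+T^2\eta\big)=o(n^{-2}).
\]
Thus the right-hand side of \eqref{eq:tal} has mean $o(1)$, uniformly in $x\in G$. The mean of $P_f(Y\in\cdot)$ is the law in the statement, and $P_\nu(Y\in\cdot)$ is close to $\Theta$ by Proposition~\ref{pr:typ}.
\end{proof}

\section{Proofs of the main results}\label{se:proof}

Put $b=r+h+t+1$, and note that $n^3(b+1)\le T$.

\subsection{The flow into the equilibria}
Let $\Gamma_s(v)=P_{\zero}(\zeta\le s,\ X_\zeta=v)$.

\begin{proposition}\label{pr:flux}
If $s\le T$ is deterministic and $s/b\to\infty$, then
\[
\frac1{s\,p^{N-1}}\sum_{v\in\V}\Big|\Gamma_s(v)-\frac{s\,w(v)}{p\,k^N}\Big|\to0\qquad\text{in probability}.
\]
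\end{proposition}

\begin{proof}
The walk starts at $\zero$, which w.h.p.\ is not a PNE. It \emph{touches} $v$ when it consults a line through $v$. The first touch of $v\ne\zero$ is made from a profile other than $v$. For $\dist(x,v)=1$, let $\Psi(v,x)$ be the quenched probability that the first touch of $v$ is made from $x$, within the first $s$ steps. Put $\Psi(v,\ell)=\sum_{x\in\ell\setminus\{v\}}\Psi(v,x)$ for $\ell\ni v$. These quantities \emph{depend only on the lines that avoid $v$}.

\textit{Step 1: first touches.} We claim that
\begin{align}
\Expect\sum_{v,x}\Big|\Psi(v,x)-\frac{s\,k^{-N}}{N(1-p)}\Big|&=o(s)&&\text{in (A)},\label{eq:psiA}\\
\Expect\sum_v\sum_{\ell\ni v}|\Psi(v,\ell)-s\lambda_*(\ell)|&=o(sk)&&\text{in (B) and (C)}.\label{eq:psiB}
\end{align}
First touches occur only when a line is consulted for the first time. Such a consultation contributes to $\Psi$ for at most $k-1$ profiles, and it ends the current step with conditional probability $1-p$. Hence
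\begin{equation}\label{eq:mass}
\Expect\sum_{v,x}\Psi(v,x)\le\frac{s(k-1)}{1-p}.
\end{equation}
In both claims, the approximating terms have total mass at most the right-hand side of \eqref{eq:mass}, and asymptotic to it in mean. So it suffices to show that the total amount by which $\Psi$ falls short of them is $o(sk)$ in probability.

By \eqref{eq:GD} and Lemma~\ref{le:exc}, $P_{\zero}(X_u\in G)=1-o(1)$ uniformly in $r\le u\le T$. Apply Proposition~\ref{pr:good} at time $u-h-t$, and average over $u$. This gives, in probability,
\begin{equation}\label{eq:avg}
\Big\|\frac1s\sum_{u<s}P_{\zero}(O_u\in\cdot)-\lambda_*\Big\|\to0 .
\end{equation}

Let $b\le u<s$, and apply Proposition~\ref{pr:local}(ii) and (iii) at time $u-h$. In (A) and (B), with probability $1-o(1)$, the last $h$ moves have distinct directions and $X_u$ is at distance more than $1$ from every line read up to time $u-h$. Call $u$ \emph{novel} in that case. Let $v\ne X_u$ lie on $\ell_j(X_u)$, where $j\notin\{I_u,I_{u-1}\}$. If $u$ is novel, then $v$ is on none of those old lines, and differs from each of $X_{u-h},\dots,X_{u-1}$ in at least two coordinates. So consulting $j$ at a novel time is a first touch of all $k-1$ such profiles.

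In (A), a given player $j\ne I_u$ is consulted with probability at least $1/(\deg(X_u)+1)$. Hence, if $v$ and $x$ differ in coordinate $j$,
\[
\Psi(v,x)\ge\frac{1}{\deg(x)+1}\sum_{b\le u<s}P_{\zero}\big(X_u=x,\ u\text{ novel},\ j\notin\{I_u,I_{u-1}\}\big).
\]
All but a vanishing fraction of profiles have degree $(1+o(1))N(1-p)$, and only two of the $N$ directions are excluded at each time. So \eqref{eq:avg} gives \eqref{eq:psiA}.

In (B), the line $O_u$ has direction $I_{u-1}$ with probability at most $1/(N-1)$. So with probability $1-o(1)$, consulting it is a first touch of $k-1$ profiles. In (C), Proposition~\ref{pr:local}(ii) and (iii) show that, with probability $1-o(1)$, the line $O_u$ has not been read before time $u$. Each of the at most $sN=o(k)$ lines consulted earlier then meets it in at most one profile. In both cases \eqref{eq:avg} gives \eqref{eq:psiB}.

\textit{Step 2: cases (B) and (C).} W.h.p.\ $D=\pne$. A first touch of $v\in\pne$ leads directly to $v$, so $\Gamma_s(v)=\sum_{\ell\ni v}\Psi(v,\ell)$.

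If $N\to\infty$, put $\lambda^v=\lambda_*$. If $N$ is fixed, define $\lambda^v(\ell)$ like $\lambda_*(\ell)$, but count only the routes whose earlier lines avoid $v$. The earlier lines of a route meet its last line in at most $d$ profiles. Therefore $\sum_v\sum_{\ell\ni v}(\lambda_*(\ell)-\lambda^v(\ell))\le d=o(k)$, and \eqref{eq:psiB} remains true with $\lambda^v$ in place of $\lambda_*$. Both $\Psi(v,\ell)$ and $\lambda^v(\ell)$ are independent of $\{v\in\pne\}$. Hence
\[
\Expect\sum_{v\in\pne}\ \sum_{\ell\ni v}|\Psi(v,\ell)-s\lambda^v(\ell)|=k^{-N}\,o(sk).
\]
Since $\sum_{\ell\ni v}\lambda^v(\ell)=w(v)k^{1-N}$ for $v\in\pne$, this is the assertion.

\textit{Step 3: case (A).} By Lemma~\ref{le:exc}, we may discard the trajectories that come within distance $3$ of an exceptional profile. In particular, we may replace $\zeta$ by $\tau$. Let $v\in\pne$, and for $x\in\ell\ni v$ put $\chi(x,v)=\mathbf 1\{x\notin B(\ell)\}/|B(\ell)|$. The probability of being absorbed at $v$ at the first touch, within $s$ steps, is $\sum_x\Psi(v,x)\chi(x,v)$. By independence and \eqref{eq:psiA}, replacing $\Psi(v,x)$ by $sk^{-N}/(N(1-p))$ causes a total error, summed over $v\in\pne$, of mean $o(sp^N)$.

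Given $v\in\pne$, the sum $\sum_x\chi(x,v)$ consists of the $N$ bounded i.i.d.\ terms $(k-|B(\ell)|)/|B(\ell)|$, for $\ell\ni v$. Since $\Prob(v\in B(\ell)\mid|B(\ell)|)=|B(\ell)|/k$, their mean is
\[
\frac1p\,\Expect\Big[\frac{k-|B(\ell)|}{k}\Big]=\frac{1-p}{p}.
\]
By the law of large numbers, absorption at the first touch thus contributes $s/(pk^N)$ for each PNE, up to a total error of mean $o(sp^N)$.

It remains to bound absorption at $v$ after an unsuccessful first touch. At the end of that step the walk is at some $y\ne v$ with $\dist(y,v)\le2$. Since $v$ is not exceptional, $y$ is regular. By Proposition~\ref{pr:local}(iv) and \eqref{eq:trans}, the walk then enters $D$ within $s$ further steps with probability $o(1)$. The total contribution is at most $o(1)\sum_{v\in\pne}\sum_x\Psi(v,x)$. By independence and \eqref{eq:mass}, this has mean $o(sp^N)$.
\end{proof}

\subsection{The total weight}

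\begin{lemma}\label{le:Lambda}
If $Z$ has an atom, then $\Lambda/(kp)^N\to1$ in probability. If $Z$ is atomless and $N\to\infty$, then $\Lambda\Rightarrow\mathrm{Poisson}(1)$. If $N$ is fixed, then $\Lambda\Rightarrow\Lambda_\infty$ and $\Prob(\Lambda=0)\to\Prob(\Lambda_\infty=0)$. Here $\Lambda_\infty$ is a sum of a Poisson$(1)$ number of independent terms, each the average of $N$ independent copies of $W$.
\end{lemma}

\begin{proof}
The events $\{v\in\pne\}$ and $\{v'\in\pne\}$ are independent unless $v$ and $v'$ share a line. If $Z$ has an atom, then $kp=\Expect|B(\ell)|>1$, and the variance of $|\pne|$ is at most $(kp)^N+Nk^{N+1}p^{2N-1}=o((kp)^{2N})$.

If $Z$ is atomless, then $m$ distinct profiles are all PNEs with probability $k^{-Nm}$ if no two share a line, and with probability zero otherwise. So the factorial moments of $|\pne|$ tend to one, which is the classical Poisson limit \cite{RS}.

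Now fix $N$ and $d$, and condition on $v_1,\dots,v_m\in\pne$. Let $R$ be the set of lines through these profiles. A route cannot leave the set of lines through a PNE, so the routes counted by $w(v_i)$ meet $R$ only in their last line. By Lemma~\ref{le:GW}, the weights $w(v_i)$ converge to independent averages of $N$ copies of $\overline W_d$. By the method of factorial moments, the weights of the PNEs converge to a Poisson process with this intensity. They take values in a fixed lattice, so $\Prob(\Lambda=0)$ converges too. Finally, $\overline W_d\to W$ almost surely, and $\Prob(\overline W_d=0)\to\Prob(W=0)$, because $W>0$ almost surely on survival \cite[Chapter I]{AN}. Let $d\to\infty$ slowly.
\end{proof}

In all cases, it follows that $\Lambda/(kp)^N$ is tight and that
\begin{equation}\label{eq:gap}
\lim_{\delta\to0}\ \limsup\ \Prob\big(0<\Lambda<\delta(kp)^N\big)=0 .
\end{equation}

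\subsection{The exponential law}

\begin{proof}[Proof of Theorem~\ref{th:all}]
Item (i) follows from Proposition~\ref{pr:local}(v) and Lemma~\ref{le:exc}. In particular $G$ is non-empty w.h.p., by \eqref{eq:GD}.

By Proposition~\ref{pr:good} and \eqref{eq:trans}, the second marginal of $\Theta$ gives mass $1-o(1)$ to $G$. Let $\mu$ be its normalised restriction to $G$. By \eqref{eq:GD}, from any $x$ the walk is in $G\cup D$ at time $r$, except with probability $o(1)$. Applying Proposition~\ref{pr:good} at that time proves (ii).

Divide time into blocks of independent lengths distributed as $b+\xi$. Let $K(x,y)=P_x(X_{b+\xi}=y)$ for $x,y\notin D$. By (ii), for some $\eps_n\to0$, w.h.p.
\[
K(x,\cdot)=a(x)\mu+\Delta(x,\cdot),\qquad\|\Delta(x,\cdot)\|\le\eps_n,\qquad\mu(a)\ge1-\eps_n .
\]
For a law $\sigma$ on $\V\setminus D$, the law after one block, conditioned on avoiding $D$, is
\[
\Phi(\sigma)=\mu+\frac{\sigma\Delta}{\sigma(a)} .
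\]
On the set $\{\sigma:\sigma(a)\ge1/2\}$ we have $\|\Phi(\sigma)-\mu\|\le2\eps_n$ and $\|\Phi(\sigma)-\Phi(\sigma')\|\le6\eps_n\|\sigma-\sigma'\|$. So $\Phi$ is a contraction of this set into itself. Its fixed point $\pi$ satisfies
\begin{equation}\label{eq:qsd}
\|\pi-\mu\|\le2\eps_n,\qquad\|\Phi^j(\delta_{\zero})-\pi\|\le e^{-3n^2}\quad\text{for }j\ge3n^2 .
\end{equation}
Let $\gamma(v)$ be the probability that the walk started from $\pi$ enters $D$ at $v$ during the first block, and let $\gamma=\sum_v\gamma(v)=o(1)$. Since $\Phi(\pi)=\pi$, the block in which this walk enters $D$ is exactly geometric with parameter $\gamma$. It is independent of the entry point, whose law is $\gamma(\cdot)/\gamma$.

We now identify $\gamma(\cdot)$. Let $\Gamma(v)$ be the probability that the walk from $\zero$ enters $D$ at $v$ during one of the blocks $3n^2+1,\dots,n^3$. It avoids $D$ during all these blocks with probability $1-o(1)$, by Lemma~\ref{le:exc}. By \eqref{eq:qsd},
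\[
\Gamma(v)=(1-o(1))\,n^3\gamma(v)+e(v),\qquad\|e\|\le n^3e^{-3n^2}=o(p^N),
\]
where the $o(1)$ does not depend on $v$. On the other hand,
\[
\Gamma_{n^3b}(v)-\Gamma_{3n^2(b+1)}(v)\le\Gamma(v)\le\Gamma_{n^3(b+1)}(v).
\]
Proposition~\ref{pr:flux} and the tightness of $\Lambda/(kp)^N$ give
\begin{equation}\label{eq:rate}
\frac1{p^{N-1}}\sum_v\Big|\frac{\gamma(v)}b-\frac{w(v)}{p\,k^N}\Big|\to0\qquad\text{in probability}.
\end{equation}
By \eqref{eq:gap} and \eqref{eq:rate}, w.h.p.\ either $\Lambda=0$, or
\[
\gamma=(1+o(1))\frac{b\Lambda}{p\,k^N}\qquad\text{and}\qquad\Big\|\frac{\gamma(\cdot)}{\gamma}-\frac w\Lambda\Big\|=o(1).
\]
In the second case, the walk from $\pi$ enters $D$ at a PNE with probability $1-o(1)$, and then $\tau=\zeta$. Each block has length $b$ or $b+1$, and $b\to\infty$. So $\Lambda\tau/(pk^N)$ is asymptotically $\mathrm{Exp}(1)$, and is asymptotically independent of $X_\tau$, whose law is close to $w/\Lambda$. Since $\|K(x,\cdot)-a(x)\pi\|\le3\eps_n$ for every $x$, and the first block is negligible on this time scale, (iii) follows.

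Let $Z$ be atomless, so that $D=\pne$. If $\Lambda>0$, then (iii) gives $\max_xP_x(\tau>k^{N-1}/\Lambda)\le1/2$. By the Markov property, $\Lambda k^{1-N}\tau$ has uniformly exponential tails, so its mean converges along with its law. If there is no PNE, then $a\equiv1$. By (ii), any two starting profiles have a common accessible profile, so there is exactly one trap. Averaging (ii) over its stationary law shows that this law is within $\eps$ of $\mu$. This proves (iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} and Corollary~\ref{cor}]
For $\Lambda>0$, the theorem follows from Theorem~\ref{th:all}(i) and (iii). If $\Lambda=0$ and $N\to\infty$, there is no PNE.

Let $\Lambda=0$ with $N$ fixed, and suppose that a PNE $v$ is accessible from $\zero$. The lines of a shortest best-response path to $v$ form a route in which only the last line contains $v$. Since $w(v)=0$, this path has at most $d$ moves. A breadth-first search from $\zero$ would then find a PNE after inspecting at most $N^{d+2}$ lines. By Proposition~\ref{pr:lower}, this has probability $o(1)$ when $d$ grows slowly enough.

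Averaging the theorem over the game gives
\[
\Prob\big(\tau>z\,p^{-(N-1)}\big)=\Expect\exp\big(-z\Lambda/(kp)^N\big)+o(1).
\]
The corollary now follows from Lemma~\ref{le:Lambda}.
\end{proof}

\appendix
\section{Two auxiliary lemmas}

\begin{lemma}\label{le:Q}
If $C_0$ is large enough, then \eqref{eq:Qmix} holds.
\end{lemma}

\begin{proof}
Start $Q$ at a state with profile $x$. For $S\subseteq[N]$, let $n_S$ be the number of the first $t_0$ directions that lie in $S$. Given the directions, the coordinates perform independent walks on the complete graph with $k$ vertices. Put $\vartheta=-1/(k-1)$. Put $e_j=k-1$ if $y_j=x_j$, and $e_j=-1$ otherwise. Then the probability of being in the state $(y,i)$ at time $t_0$ is
\[
k^{-N}\,\Expect\Big[\prod_{j}(1+e_j\vartheta^{n_{\{j\}}});\,I_{t_0}=i\Big]=k^{-N}\sum_{S\subseteq[N]}\Big(\prod_{j\in S}e_j\Big)\Expect[\vartheta^{n_S};\,I_{t_0}=i].
\]
The term $S=\emptyset$ of the sum equals $1/N+O((N-1)^{-t_0})=(1+o(1))/N$.

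Let $k\ge3$, so that $|\vartheta|\le1/2$. Given the past, at least one of two consecutive directions lies in $S$ with probability at least $|S|/N$. Hence
\[
\Expect|\vartheta|^{n_S}\le\Big(1-\frac{|S|}{2N}\Big)^{\lfloor t_0/2\rfloor}\le(Nk)^{-3|S|}.
\]
The terms with $S\ne\emptyset$ total at most $(1+k(Nk)^{-3})^N-1=o(1/N)$ in absolute value.

Let $k=2$, so that $N\to\infty$ and $\vartheta=-1$. The terms $S=\emptyset$ and $S=[N]$ add up to $(2+o(1))/N$ on one parity class, and cancel on the other. Since $n_S+n_{[N]\setminus S}=t_0$, it suffices to bound the terms with $1\le|S|\le N/2$. Condition on the directions at times $t_0,t_0-4,t_0-8,\dots$. The triples of directions in between are then independent. For an absolute constant $c'>0$, each triple avoids $S$ with probability at least $c'$, and meets $S$ exactly once with probability at least $c'|S|/N$. The conditional mean of $(-1)^{n_S}$ therefore has modulus at most $(1-c'|S|/N)^{t_0/4-2}\le N^{-3|S|}$. These terms total $o(1/N)$, and the lemma follows.
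\end{proof}

\begin{lemma}\label{le:GW}
Let $Z$ be atomless, fix $N$, $d$ and $m$, and let $k\to\infty$. Condition on arbitrary values of the winners of a set $R$ of $k^{o(1)}$ lines, and let $\ell_1,\dots,\ell_m\in R$ be distinct. Let $Z^i_j$ be the number of routes of length $j$ that end at $\ell_i$ and have no other line in $R$. Then $(Z^i_j)_{i\le m,\,j\le d}$ converges in law to the generation sizes of $m$ independent Galton--Watson processes with Poisson$(N-1)$ offspring.
\end{lemma}

\begin{proof}
We explore backwards from $\ell_1,\dots,\ell_m$, as in \cite{JSST2}. To expand a line $\ell$, ask of each undiscovered line outside $R$ that crosses $\ell$ whether its winner is the crossing point. The lines for which it is become the children of $\ell$.

Suppose that only $O(1)$ lines have been discovered so far. Then all but $k^{o(1)}$ of the $(N-1)k$ lines crossing $\ell$ are undiscovered, lie outside $R$, and have not been asked about this crossing point. Each has had $O(1)$ possible winners excluded. So the answers are independent, and each is positive with probability $(1+o(1))/k$. The number of children is therefore asymptotically Poisson$(N-1)$. In particular, the size of the first $d$ generations is tight.

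The resulting forest lists all the routes in question, unless the winner of a discovered non-root line lies on a discovered line other than itself and its parent. This can happen in three ways. A child may have its winner at one of the $O(1)$ points where the parent meets previously discovered lines. Two siblings may have the same winner. Or one of the $O(1)$ lines through a known winner may be discovered later. Each of these has probability $O(1/k)$ per expansion.
\end{proof}

\end{document}
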